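\documentclass{amsart}

\usepackage{amsmath,amssymb,yhmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Dcap}{\wideparen{\mathcal D}}
\newcommand{\w}[1]{\wideparen{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\renewcommand{\O}{\mathcal O}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dR}{\mathrm{dR}}
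\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Gauss--Manin connections over arbitrary fields]{Gauss--Manin connections
and holonomic $\Dcap$-modules over arbitrary nonarchimedean fields of
characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any complete nonarchimedean field of characteristic zero. We show
that every higher direct image of a Gauss--Manin connection along a
Zariski-open immersion of smooth rigid $K$-varieties is a coadmissible, weakly
holonomic $\Dcap$-module, and that it is holonomic in Bode's sense when $K$ has
mixed characteristic. Bode and Wiersig obtained coadmissibility over discretely
valued $p$-adic fields with perfect residue field, and the two holonomicity
properties of these modules when, in addition, the boundary has strict normal
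crossings. The main step is a regularity and monodromy theorem for smooth proper
families over the punctured disc. It holds over every such $K$, and the family
is not assumed to extend across the puncture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The regularity theorem of Griffiths, Deligne and Katz says that the Gauss--Manin
connection of a smooth proper algebraic family has at worst logarithmic poles
along a normal crossings boundary. The monodromy theorem adds that its exponents
are rational; see \cite{Del,Katz}. The algebraic proofs start by compactifying
the family, and for a rigid analytic family this step is not available.

Fix a complete, nontrivially valued nonarchimedean field $K$ of characteristic
zero, a Zariski-open immersion $j\colon U\hookrightarrow X$ of smooth rigid
$K$-varieties with complement $Z$, and a smooth proper morphism
$f\colon Y\to U$. Write
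\[
 \E^q=R^qf_*\Omega^\bullet_{Y/U}.
\]
The behaviour of $\E^q$ near $Z$ is reflected in the sheaves $R^ij_*\E^q$, which
are modules over the sheaf $\Dcap_X$ of Ardakov and Wadsley \cite{AW}. Three
finiteness conditions on such modules are in use. \emph{Coadmissibility}
replaces coherence. A coadmissible module $\mathcal M$ is \emph{weakly
holonomic} if $\mathcal Ext^i_{\Dcap_X}(\mathcal M,\Dcap_X)=0$ for
$i\neq\dim X$ \cite{ABW}. Finally, in mixed characteristic Bode has defined
$\C$-complexes, the derived version of coadmissible modules \cite{6Op}. He calls
a $\C$-complex \emph{holonomic} if every finite sequence of smooth inverse
images, duals and local cohomologies along divisors turns it into another
$\C$-complex \cite[Definition~5.1]{Hol}. The direct image of a general
connection on $U$ need not even be coadmissible \cite{BB}.

Bode and Wiersig proved that $R^ij_*\E^q$ is coadmissible when $K$ is discretely
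valued of mixed characteristic with perfect residue field
\cite[Theorem~1]{BW}. Over the same fields they showed that the complex
$j_+\E^q$ is holonomic, and that the module $j_*\E^q$ is weakly holonomic and
holonomic if $Z$ is an algebraic strict normal crossings (snc) divisor
\cite[Theorems~2 and~3]{BW}. They left open the last two properties for the
individual modules $R^ij_*\E^q$ when $Z$ is arbitrary. Their hypotheses on $K$
come from the arithmetic Riemann--Hilbert functor of \cite{LZ,DLLZ}, which
recovers $\E^q$ by taking Galois invariants. This excludes $\mathbb C_p$,
perfectoid fields, fields with imperfect residue field, and $\mathbb C((t))$.

We remove all the hypotheses on $K$ and on $Z$.

\begin{introthm}\label{thm:main}
Let $K$ be any complete, nontrivially valued nonarchimedean field of
characteristic zero. For all $i,q\geq0$, the sheaf
\[
 R^ij_*\E^q
\]
is a coadmissible, weakly holonomic $\Dcap_X$-module. On every affinoid
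$W\subset X$ with \'etale coordinates it is the localisation of
$\Dcap(W)\otimes_{\D(W)}M$ for a holonomic $\D(W)$-module $M$.
\end{introthm}

\begin{introthm}\label{thm:hol}
If $K$ has mixed characteristic, then every $R^ij_*\E^q$ is a holonomic
$\Dcap_X$-module, and $j_+\E^q$ and $j_+f_+\O_Y$ are holonomic $\C$-complexes.
\end{introthm}

Mixed characteristic appears in Theorem~\ref{thm:hol} only because it is the
setting of \cite{Hol}. The underlying stability statement,
Proposition~\ref{prop:stable}, holds for every $K$. Both theorems rest on the
following rigid analytic form of the regularity and monodromy theorems.

\begin{introthm}\label{thm:reg}
Let $K$ be as in Theorem~\ref{thm:main}, and suppose that $Z$ is an snc divisor.
Then $\E^q$ extends uniquely to a vector bundle on $X$ with a logarithmic
connection whose exponents lie in $\bQ\cap[0,1)$.
\end{introthm}

For the fields considered in \cite{BW}, Theorem~\ref{thm:reg} follows from
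\cite{Sch,DLLZ}.

\subsection{Proofs of the main theorems}

Section~\ref{sec:disc} treats the punctured disc. We work over an algebraically
closed field and examine the Gauss points whose radius is outside the value
group. The field of such a point has the same residue field as the ground field.
A theorem of Conrad and Gabber \cite[\S13]{BMS} therefore spreads the fibre out
over a fixed discretely valued subfield, although the family itself need not
descend.

In mixed characteristic, Scholze's comparison theorem then gives a
$B_{\dR}^+$-lattice at each of these points. We compare all of these lattices
with one lattice over the whole disc, which we construct from the \'etale local
system by Sen's method \cite{Sen}, in the spirit of \cite{LZ,DLLZ}. The
Gauss--Manin connection at each point turns out to be a subquotient of a single
logarithmic connection over $B_{\dR}^+/t^{2q+1}$. In residue characteristic zero
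we instead apply Katz's argument \cite{Katz} along the special fibre of the
parameter space.

Section~\ref{sec:log} deduces Theorem~\ref{thm:reg} from a curve criterion for
logarithmic extendability. This is an analogue of criteria of Deligne \cite{Del}
and Shiho \cite{Shi}. The use of generic fibres, and of polynomials in
$z\partial_z$ as approximate projectors, follows Kedlaya \cite[\S3]{Ked}. We
have no overconvergence hypothesis, and a convexity argument takes its place.

In Section~\ref{sec:b} we adapt Kashiwara's method \cite{Kas} to show that the
resulting meromorphic connections have $b$-functions with rational roots along
\emph{every} hypersurface; the snc case is \cite[\S3]{BW}. The criterion of
Bitoun and Bode \cite{BB} then applies to all terms of a \v Cech complex, and no
direct image theorem for $\Dcap$-modules is needed. Section~\ref{sec:stable}
shows that the composition factors of these meromorphic connections generate a
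class which is stable under the operations defining holonomicity. The proofs are
completed in Section~\ref{sec:proofs}.

\section{Preliminaries on connections and divisors}

A \emph{connection} is a vector bundle with an integrable connection. We write
$\Delta$ for the closed unit disc and $\Delta^\times=\Delta\setminus\{0\}$. For
positive integers $n$, the numbers $|n|^{-1}$ grow at most polynomially and the
numbers $|n!|^{-1}$ at most exponentially. Clearing denominators, we see that
for $\lambda\in\bQ$
\begin{equation}\label{eq:type}
 \prod_{0\leq k\leq n,\ k\neq\lambda}|k-\lambda|^{-1}
 \quad\text{grows at most exponentially in }n.
\end{equation}
This says that rational numbers are of positive type in the sense of \cite{BB}.

\subsection{Gauss--Manin operators}

Let $A$ be a smooth affinoid algebra over a nonarchimedean field of
characteristic zero, and let $Y\to\Sp A$ be smooth and proper. The relative de
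Rham complex has a perfect direct image, whose cohomology modules are projective
because they carry connections. Hence $H^q_{\dR}(Y/A)$ commutes with base
change, in particular along a continuous homomorphism $\sigma\colon A\to L$ to a
nonarchimedean field.

We need the construction of Katz and Oda \cite{KO} for continuous derivations
$\partial$ of $A$, with values in $A$ or in $L$, which need not vanish on the
ground field; compare \cite{Nic}. Such a derivation extends to every affinoid of
$Y$ with relative \'etale coordinates, by letting it kill the coordinates. On
the \v Cech--de Rham complex one combines the Lie derivatives along these
extensions with the contractions along their differences. The resulting operator
$\nabla_\partial$ on cohomology is independent of the extensions, is linear in
$\partial$, and respects commutators. In particular, if $\partial$ is a
continuous derivation of $L$, then $\nabla_\partial$ on $H^q_{\dR}(Y_L/L)$
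depends only on the $L$-variety $Y_L$ and on $\partial$, and
\begin{equation}\label{eq:chain}
 \partial\circ\sigma=\sum_i a_i\,\sigma\circ\partial_i
 \quad\Longrightarrow\quad
 \nabla_\partial(1\otimes v)=\sum_i a_i\otimes\nabla_{\partial_i}v
\end{equation}
for continuous derivations $\partial_i$ of $A$ and $a_i\in L$.

\subsection{Snc divisors}

By \cite[Theorem~1.18]{Kie}, a smooth variety with an snc divisor has an
admissible covering by \emph{charts} $S\times\Delta^m$, with $S$ a smooth
affinoid, on which the divisor is $V(z_1\cdots z_m)$; see also
\cite[\S2.2]{BW}. A logarithmic connection has \emph{exponents in
$\Sigma\subset\bQ$} if each residue is locally killed by a polynomial with all
its roots in $\Sigma$.

We use Temkin's resolution of singularities \cite{Tem08,Tem18} in two forms. An
integral excellent $\bQ$-scheme has a regular blow-up on which a given proper
closed subset containing the singular locus becomes an snc divisor, and the
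blow-up is an isomorphism away from that subset. A quasi-compact smooth rigid
variety over $\kappa((x))$, with $\operatorname{char}\kappa=0$, has a regular
formal model whose reduced special fibre is an snc divisor.

The next lemma is standard \cite[\S2]{EV}. It applies both to rigid varieties
and to these formal models.

\begin{lem}\label{lem:residue}
Let $\cL$ be a locally free $\O$-module, of any rank, with an integrable
logarithmic connection along an snc divisor $Z$, and let $Z_1$ be a component of
$Z$. The residue along $Z_1$ acts as zero on the cohomology sheaves of
$\Omega^\bullet(\log Z)\otimes\cL/\cL(-Z_1)$.
\end{lem}

\begin{proof}
Choose coordinates with $Z_1=V(z_1)$. By Cartan's formula, contraction with
$z_1\partial_1$ is a null-homotopy for the Lie derivative along $z_1\partial_1$.
This Lie derivative kills the standard basis of logarithmic forms, and it acts
on the coefficients modulo $z_1$ by the residue.
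\end{proof}

\subsection{Split operators}

Let $D$ be a bounded operator on a Banach space $W$ over a nonarchimedean field
of characteristic zero. We call $(W,D)$ \emph{split} if, for some integers
$e,d\geq1$, the space $W$ is, up to equivalence of norms, a completed direct sum
\[
 W=\widehat{\bigoplus}_{\lambda\in\frac1e\ZZ}W_\lambda,
 \qquad (D-\lambda)^dW_\lambda=0,
\]
of closed $D$-stable subspaces. Then $W_\lambda$ is the whole generalised
eigenspace of $\lambda$.

\begin{lem}\label{lem:split}
If $(W,D)$ is split, the projection onto $W_\lambda$ is a pointwise limit of
elements of $\bQ[D]$. Consequently closed $D$-stable subspaces of $W$, over any
complete subfield, are split, and so are the corresponding quotients.
\end{lem}

\begin{proof}
Replacing $D$ by $e(D-\lambda)$, we may take $e=1$ and $\lambda=0$. It suffices
to find $Q_n\in\bQ[T]$ whose Taylor coefficients of order $<d$ at $k\in\ZZ$ are
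bounded uniformly in $n$ and $k$, and converge for fixed $k$ to those of the
constant $\delta_{k0}$. In residue characteristic zero the norm on $\bQ$ is
trivial, and Hermite interpolation at $-n,\dots,n$ will do.

In residue characteristic $p$, put $Q(T)=\binom{T-1}{p^n-1}$. By Lucas's
theorem, $Q(k)$ is congruent modulo $p$ to $1$ if $p^n\mid k$, and to $0$
otherwise. As $a\to\infty$, the powers $Q^{p^a}$ therefore converge uniformly on
$\ZZ$ to the indicator function of $p^n\ZZ$. Their derivatives of orders
$1,\dots,d-1$ are bounded on $\ZZ$ by a constant times $|p|^a$. Take
$Q_n=Q^{p^a}$, with $a$ so large that all the errors are at most $1/n$.

A closed stable subspace is now preserved by the projections, so it is the
completed direct sum of its intersections with the $W_\lambda$. This proves the
second assertion.
\end{proof}

Let $B$ be an affinoid algebra and $I\subset(0,1]^m$ a compact box of radii,
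possibly a point. Write $B_I$ for the Noetherian Banach algebra of Laurent
series over $B$ in $z_1,\dots,z_m$ which converge at all radii in $I$. It is
flat over $B$, and submodules of finite $B_I$-modules are closed.

\begin{lem}\label{lem:constant}
Let $M$ be a finite projective $B_I$-module with commuting bounded $B$-linear
operators $D_i$ satisfying the Leibniz rule for $z_i\partial_{z_i}$.
\begin{itemize}
\item[(i)] $(M,D_i)$ is split if and only if $M$ is generated by generalised
eigenvectors of $D_i$ with rational eigenvalues.
\item[(ii)] Suppose that $(M,D_i)$ is split for all $i$. Let $V$ be the sum of
the joint generalised eigenspaces with eigenvalues in $(\bQ\cap[0,1))^m$. Then
$V$ is a finite projective $B$-module, and $B_I\otimes_BV\cong M$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $M$ is split, the generalised eigenvectors generate a submodule which is
both dense and closed. Conversely, if they generate $M$, then $M$ is a quotient
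of $B_I\otimes W$ for a finite-dimensional $D_i$-stable subspace $W$ with
rational eigenvalues. Expansion in powers of $z_i$ shows that $B_I\otimes W$ is
split.

(ii) The projections for the various $D_i$ commute, by Lemma~\ref{lem:split}.
Multiplication by $z^\alpha$ shifts joint eigenvalues by $\alpha$, so
$\sum_\alpha z^\alpha V$ is dense. Hence finitely many $v_k\in V$ generate $M$.
Projecting an equation $v=\sum a_kv_k$ to $V$ replaces each $a_k$ by its
constant term, so the $v_k$ generate $V$ over $B$. An element of $B_I\otimes_BV$
is thus a Laurent series with coefficients in $V$, and the projections recover
its coefficients from its image in $M$. This proves the isomorphism. Finally,
$V$ is a direct summand of the flat $B$-module $M$.
\end{proof}

In the situation of (ii) we say that $M$ has \emph{constant form}. Shrinking $I$
does not change $V$. So if $S=\Sp B$ is smooth and a connection on
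$S\times\{0<|z_i|\leq\epsilon\}$ has constant form on every compact box, then it
equals $\O\otimes_BV$. The derivations of $S$ preserve $V$, because they commute
with the $D_i$. The same formula $\O\otimes_BV$ therefore defines a logarithmic
connection on $S\times\{|z_i|\leq\epsilon\}$, with exponents in $\bQ\cap[0,1)$.

We call a connection on $\Delta^\times$ \emph{quasi-unipotent} if it has
constant form on $\{0<|z|\leq\epsilon\}$ for some $\epsilon>0$.

\section{Gauss--Manin connections on the punctured disc}\label{sec:disc}

\begin{thm}\label{thm:disc}
Let $K$ be as in Theorem~\ref{thm:main}, and let $f\colon Y\to\Delta^\times_K$
be smooth and proper. Then $\E=\E^q$ is quasi-unipotent.
\end{thm}

\subsection{Reduction to generic radii}

The variety $Y$ is glued from countably many affinoids. Their equations, the
gluing maps, the map $f$, and the Jacobian identities and relatively compact
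coverings which witness smoothness and properness involve only countably many
elements of $K$. So $f$ descends to a complete subfield with countable value
group. Constant form is preserved by extension of scalars, and we may replace
$K$ by this subfield.

By Lemmas~\ref{lem:split} and~\ref{lem:constant}, quasi-unipotence can be tested
after an extension of scalars. It can also be tested after a substitution
$z\mapsto cz^e$ with $0<|c|\leq1$, which only rescales the operator
$D=\nabla_{z\partial_z}$. We may thus assume that $K=C$ is algebraically closed
with countable value group. Let $k$ be its residue field.

Call $r\in(0,1)$ \emph{generic} if $r\notin|C^\times|$. For such $r$, every
nonzero element of
\[
 L=L_r=\Bigl\{\sum_{n\in\ZZ}a_nz^n:\ a_n\in C,\ |a_n|r^n\to0\Bigr\}
\]
has a unique dominant term. Hence $L$ is a nonarchimedean field with residue
field $k$. Put $\E_r=H^q_{\dR}(Y_L/L)$, with its operator $D$. If $r_1<r_2$ are
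generic, the module of sections of $\E$ on $[r_1,r_2]$ is a closed subspace of
$\E_{r_1}\oplus\E_{r_2}$. By the same two lemmas, Theorem~\ref{thm:disc} follows
from the next statement.

\begin{prop}\label{prop:generic}
After a substitution $z\mapsto cz^e$, the pair $(\E_r,D)$ is split for all
sufficiently small generic $r$.
\end{prop}

Fix a complete discretely valued subfield $K_0\subset C$ with residue field $k$,
namely $W(k)[1/p]$ or $k((\pi))$ according to the characteristic of $k$. We use
the theorem of Conrad and Gabber \cite[Corollary~13.16]{BMS}: \emph{if $L/K_0$
is an extension of nonarchimedean fields with the same residue field, then every
smooth proper rigid $L$-variety is a fibre of a smooth proper family over a
smooth rigid $K_0$-variety.} Its proof pulls a formal model back from the versal
deformation of its special fibre, and works in every residue characteristic.

For each generic $r$ we thus obtain a smooth affinoid $S=\Sp B$ over $K_0$, a
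smooth proper map $\varphi\colon\mathcal Y\to S$, and a continuous $K_0$-algebra
homomorphism $\sigma\colon B\to L$ with $Y_L\cong\sigma^*\mathcal Y$. Put
$E=H^q_{\dR}(\mathcal Y/B)$. Then
\begin{equation}\label{eq:spread}
 \E_r=L\otimes_{\sigma,B}E,
\end{equation}
and $D$ is given by \eqref{eq:chain}. We assume no compatibility between these
data for different $r$.

\subsection{Mixed characteristic}

Suppose that $k$ has characteristic $p$. For a perfectoid $C$-algebra $A$, write
$\bB(A)=\bB^+_{\dR}(A)$. Fix compatible primitive roots of unity
$\varepsilon=(\zeta_{p^n})_n$ and put $t=\log[\varepsilon]$, so that
$\bB(A)/t=A$.

Let $A$ be either $R=C\langle z\rangle$ or $L$. Let $A_\infty$ be the perfectoid
algebra obtained by adjoining $z^{1/p^\infty}$ and completing, and let $\gamma$
be its automorphism $z^{1/p^n}\mapsto\zeta_{p^n}z^{1/p^n}$. Separating integral
from non-integral exponents gives $A_\infty=A\oplus A^\perp$, and
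\begin{equation}\label{eq:gamma}
 \gamma-1\text{ is invertible on }A^\perp,\qquad
 \|(\gamma-1)^{-1}\|\leq|p|^{-1}.
\end{equation}
Put $\wt z=[z^\flat]$. By induction on $N$, the ring $\bB(A_\infty)/t^N$
consists of the series $\sum b_a\wt z^a$ with coefficients in the Banach
$\bQ_p$-algebra $\bB(C)/t^N$, with the same exponents and the same convergence
condition as in $A_\infty$. We obtain a $\gamma$-stable decomposition
\[
 \bB(A_\infty)=\wt A\oplus\wt A^\perp
\]
of $\wt A$-modules. The ring $\wt A$ is $t$-adically complete with $\wt A/t=A$,
so it is Noetherian. The automorphism $\gamma$ fixes $\bB(C)$ and acts on
$\wt A$ as $\exp(t\wt z\partial_{\wt z})$.

Higher direct images of $\ZZ_p$ along smooth proper morphisms of rigid varieties
over a $p$-adic field are lisse \cite[Theorem~10.5.1]{SW}. Let $\bL$ be the
torsion-free quotient of $R^qf_*\ZZ_p$, and let $d$ be its rank. Given a generic
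$r$, let $\Omega$ be the completion of an algebraic closure $\overline L$, and
put
\[
 \bV=H^q_{\text{\'et}}(Y_\Omega,\bQ_p),\qquad
 \mathcal G=\Gal\bigl(\overline L/L(z^{1/p^\infty})\bigr).
\]
The Galois representation $\bV$ is a stalk of $\bL[1/p]$, and also a stalk of
$R^q\varphi_*\bQ_p$. The element $\gamma$ acts on the $\mathcal G$-invariants of
$\bV\otimes\bB(\Omega)$. The next two lemmas construct one lattice from each
description of $\bV$.

\begin{lem}\label{lem:E}
For every generic $r$ there is a $\gamma$-stable free $\wt L$-submodule
$\wt E_r$ of $(\bV\otimes\bB(\Omega))^{\mathcal G}$, of rank $d$, such that:
\begin{itemize}
\item[(i)] the $\bB(\Omega)$-span of $\wt E_r$ contains
$t^q\,\bV\otimes\bB(\Omega)$;
\item[(ii)] $(\gamma-1)\wt E_r\subset t\wt E_r$, and $\wt E_r/t\wt E_r$ with the
operator $(\gamma-1)/t$ is isomorphic to $(\E_r,D)$.
\end{itemize}
\end{lem}

\begin{proof}
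Shrink $S$ so that it is connected and has toric \'etale coordinates
$x_1,\dots,x_n$. On its pro-\'etale site consider the $\bB_{\dR}^+$-local
systems
\[
 \bM=R^q\varphi_*\ZZ_p\otimes\bB^+_{\dR},\qquad
 \bM_0=(E\otimes\O\bB^+_{\dR})^{\nabla=0}.
\]
The field $K_0$ is discretely valued with perfect residue field, so Scholze's
comparison theorem identifies $\bM[1/t]$ with $\bM_0[1/t]$. The relative
position of the two lattices is given by the Hodge filtration
\cite[Theorems~7.2 and~8.8, Proposition~7.9]{Sch}. Its jumps lie in $[0,q]$, so
$t^q\bM\subset\bM_0\subset\bM$.

Take fibres at the $\Omega$-point $\sigma$, by evaluating on the universal
pro-finite-\'etale cover of $S$ and extending scalars to $\bB(\Omega)$. By
\cite[Proposition~6.10]{Sch}, the fibre of $\bM_0$ is $(E\otimes_BP)^{\nabla=0}$,
where
\[
 P=\bB(\Omega)[[x_1-[x_1^\flat],\dots,x_n-[x_n^\flat]]].
\]
The Galois group of $L$ acts naturally on $\bB(\Omega)$ and trivially on $B$ and
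$E$.

As $B$ is smooth, $\sigma$ lifts to a continuous $K_0$-algebra homomorphism
$\wt\sigma\colon B\to\wt L$. The elements $x_i-\wt\sigma x_i$ are again formal
coordinates on $P$. Setting them equal to zero identifies
$(E\otimes_BP)^{\nabla=0}$ with $\bB(\Omega)\otimes_{\wt\sigma,B}E$. By Taylor's
formula, an element $g$ of the Galois group acts on the latter by
\[
 g(b\otimes v)=\sum_{\alpha\in\mathbb N^n}
 g(b)\frac{(g\wt\sigma x-\wt\sigma x)^\alpha}{\alpha!}\otimes\nabla^\alpha v.
\]
Put $\wt E_r=\wt L\otimes_{\wt\sigma,B}E$. It is fixed by $\mathcal G$, is
stable under $\gamma$, and satisfies (i). Since
$\gamma\equiv1+t\wt z\partial_{\wt z}$ modulo $t^2$ on $\wt L$, the operator
$(\gamma-1)/t$ is given modulo $t$ by
\[
 b\otimes v\longmapsto z\partial_z(b)\otimes v
 +\sum_i b\,z\partial_z(\sigma x_i)\otimes\nabla_{\partial/\partial x_i}v.
\]
This is $D$, by \eqref{eq:chain}.
\end{proof}

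\begin{lem}\label{lem:H}
After a substitution $z\mapsto cz^e$, there is a free $\wt R$-module $H$ of rank
$d$ with a semilinear automorphism $\gamma$ such that:
\begin{itemize}
\item[(i)] in some basis, the matrix $G$ of $\gamma$ has reduction $\overline G$
modulo $t$ satisfying $\|\overline G-1\|\leq|p|^2$;
\item[(ii)] for every generic $r$ there is a $\gamma$-equivariant $\wt R$-linear
map $H\to(\bV\otimes\bB(\Omega))^{\mathcal G}$ which induces
$\bB(\Omega)\otimes_{\wt R}H\cong\bV\otimes\bB(\Omega)$;
\item[(iii)] the characteristic polynomial of $\gamma$ on the $\bB(C)$-module
$H/\wt zH$ has coefficients in $\ZZ_p$.
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem~2.2]{Lut}, a finite \'etale cover of $\Delta_C^\times$ becomes
a disjoint union of Kummer covers over a smaller punctured disc. After a
substitution we may therefore trivialise $\bL/p^3$. The frames of $\bL$ which
lift this trivialisation form a torsor under the pro-$p$ group
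$J=1+p^3\Mat_d(\ZZ_p)$. Near the origin, each finite quotient of this torsor is
a union of Kummer covers of $p$-power degree. After adjoining $z^{1/p^n}$ for
large $n$, it therefore extends uniquely to a finite \'etale torsor over the
disc. In the limit we obtain a perfectoid $R_\infty$-algebra $R'$ with commuting
actions of $J$ and $\gamma$, which is a pro-finite-\'etale $J$-torsor. It
defines a $\gamma$-equivariant extension of $\bL$ across the origin of the
perfectoid disc. Let $\bL_0$ be the stalk there.

Let $J$ act diagonally on $W=\ZZ_p^d\otimes R'^\circ$. By almost purity,
$H^1_{\mathrm{cont}}(J,W)$ is killed by $p$; see \cite[Lemma~4.12]{Sch}. The
standard basis vectors $e_i$ are invariant modulo $p^3$, so the classes of the
$pe_i$ lift to $W^J$. Dividing by $p$ gives an invariant basis of $W$ congruent
to $(e_i)$ modulo $p^2$. Since $H^1_{\mathrm{cont}}(J,W[1/p])=0$, this basis
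lifts, one power of $t$ at a time, to an invariant basis of
$\ZZ_p^d\otimes\bB(R')$. The matrix $G$ of $\gamma$ in this basis has entries in
$\bB(R')^J=\bB(R_\infty)$, and $\|\overline G-1\|\leq|p|^2$.

We change the basis over $\bB(R_\infty)$ so that $G$ has entries in $\wt R$.
First work modulo $t$. Write $\overline G=1+G_1+G_2$, with $G_1$ over $R$ and
$G_2$ over $R^\perp$. By \eqref{eq:gamma} there is a matrix $T$ with
$(\gamma-1)T=-G_2$ and $\|T\|\leq|p|^{-1}\|G_2\|$. Then
\[
 (1+T)^{-1}\overline G(1+\gamma T)
 =1+G_1+(1+T)^{-1}\bigl((G_1+G_2)\gamma T-TG_1\bigr),
\]
and the last term has norm at most $|p|\,\|G_2\|$. The iteration converges. It
makes $\overline G$ a matrix over $R$, still satisfying
$\|\overline G-1\|\leq|p|^2$.

Now suppose that $G$ has entries in $\wt R$ modulo $t^n$, with $n\geq1$. The
change of basis $1+t^nT$ alters $G$ modulo $t^{n+1}$ by
$t^n(\overline G\,\gamma T-T\overline G)$. The operator
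$T\mapsto\overline G\,\gamma T-T\overline G$ on $\Mat_d(R^\perp)$ differs from
$\gamma-1$ by an operator of norm at most $|p|^2$, so it is invertible. We can
thus remove the component of $G$ in $\wt R^\perp$ modulo $t^{n+1}$, and pass to
the $t$-adic limit.

Let $H$ be the $\wt R$-span of the resulting basis. It satisfies (i), and (ii)
follows by specialising to an $\Omega$-point of the torsor. Specialising to the
origin gives $H/\wt zH\cong\bL_0\otimes\bB(C)$, with $\gamma$ acting through
$\bL_0$. This proves (iii).
\end{proof}

Put $H_r=\wt L\otimes_{\wt R}H\subset\bV\otimes\bB(\Omega)$.

\begin{lem}\label{lem:compare}
For every generic $r$ we have $t^qH_r\subset\wt E_r\subset H_r$.
\end{lem}

\begin{proof}
Let $T$ be the matrix which expresses a basis of $\wt E_r$ in the basis of
Lemma~\ref{lem:H}(i). Its entries lie in $\bB(\Omega)^{\mathcal G}$, which
equals $\bB(L_\infty)$ by the Ax--Sen--Tate theorem. If $G_E$ is the matrix of
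$\gamma$ on $\wt E_r$, then $G\,\gamma T=TG_E$. Both $G$ and $G_E$ have entries
in $\wt L$, so the component $T^\perp$ of $T$ over $\wt L^\perp$ satisfies the
same equation.

Suppose that $T^\perp\neq0$, and let $T_0\in\Mat_d(L^\perp)$ be its leading
$t$-adic coefficient. Since $G_E\equiv1$ modulo $t$, we have
$\overline G\,\gamma T_0=T_0$. Hence $\|(\gamma-1)T_0\|\leq|p|^2\|T_0\|$,
contradicting \eqref{eq:gamma}. So $T$ has entries in the discrete valuation
ring $\wt L$. By Lemma~\ref{lem:E}(i), the entries of $t^qT^{-1}$ lie in
$\wt L[1/t]\cap\bB(\Omega)=\wt L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic} in mixed characteristic]
Choose one generic radius $r_0$, and put $H'=H\cap\wt E_{r_0}$. By
Lemma~\ref{lem:compare},
\[
 t^qH\subset H'\subset H.
\]
The map $R\to L_{r_0}$ is injective, so $H\cap tH_{r_0}=tH$ and therefore
$H'\cap t\wt E_{r_0}=tH'$. This has two consequences. First, $H'/tH'$ is a
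finite torsion-free module over the principal ideal domain $R$. It is thus free,
and so is $H'$ over $\wt R$. Second, $(\gamma-1)H'\subset tH'$. The $t$-adically
convergent series
\[
 \nabla=t^{-1}\log\gamma
\]
therefore defines an operator on $H'$ satisfying the Leibniz rule for
$\wt z\partial_{\wt z}$. For every generic $r$ the same series acts on
$\wt E_r$, and it induces $D$ modulo $t$.

The module $H'/\wt zH'$ is a lattice in $(H/\wt zH)[1/t]$ on which
$\gamma\equiv1$ modulo $t$. So the characteristic polynomial of $\gamma$ is
congruent to $(T-1)^d$ modulo $t$. By Lemma~\ref{lem:H}(iii) it equals
$(T-1)^d$. Hence the residue of $\nabla$ is nilpotent.

Work modulo $t^{2q+1}$, and write $\nabla=\wt z\partial_{\wt z}+
\sum_{n\geq0}N_n\wt z^n$ in a basis of $H'$. We use Fuchs's classical recursion,
as in \cite[\S4.2]{BW}. A change of basis $T=\sum T_n\wt z^n$ with $T_0=1$
transforms the matrix of $\nabla$ into $N_0$ provided that
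\[
 (n+\operatorname{ad}N_0)T_n=-\sum_{l=1}^nN_lT_{n-l}\qquad(n\geq1).
\]
Since $(\operatorname{ad}N_0)^{2d}=0$, there is a unique solution, and
$\|T_n\|\leq c^n|n!|^{-2d}$ for some $c$. So $T$ converges and is invertible on
a disc of some radius $\epsilon>0$.

Let $r<\epsilon$ be generic, and put $H'_r=\wt L\otimes H'$. In the new basis,
$\nabla$ acts on the coefficient of $\wt z^n$ in $H'_r/t^{2q+1}H'_r$ by $n+N_0$.
This Banach space is therefore split. Lemma~\ref{lem:compare} gives
\[
 t^{q+1}H'_r\subset t\wt E_r\subset\wt E_r\subset t^{-q}H'_r.
\]
Submodules of a finite module over the Noetherian Banach algebra
$\wt L/t^{2q+1}$ are closed. Thus $(\E_r,D)$ is a quotient of two closed
$\nabla$-stable subspaces of the split space $t^{-q}H'_r/t^{q+1}H'_r$, and
Lemma~\ref{lem:split} applies.
\end{proof}

\subsection{Residue characteristic zero}

We begin with Katz's argument, in the form that we need.

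\begin{lem}\label{lem:katz}
Let $\kappa$ be a field of characteristic zero, and let $Y$ be a smooth proper
rigid variety over $\kappa((x))$. Then
$H^q_{\dR}(Y/\kappa((x)))=\kappa((x))\otimes_\kappa V$, where $V$ is the sum of
the generalised eigenspaces of $\nabla_{x\partial_x}$ with eigenvalues in
$\bQ\cap[0,1)$.
\end{lem}

\begin{proof}
Choose a regular proper formal model $\mathfrak Y$ with snc reduced special
fibre. Let $\Omega^\bullet$ be its complex of continuous logarithmic forms over
$\kappa$, and let $\overline\Omega{}^\bullet$ be the quotient by the multiples
of $dx/x$. The form $dx/x$ vanishes nowhere, so there is an exact sequence
\[
 0\to\overline\Omega{}^{\bullet-1}\xrightarrow{\ dx/x\ }\Omega^\bullet
 \to\overline\Omega{}^\bullet\to0.
\]
Its connecting map acts on the finite $\kappa[[x]]$-module
$\Lambda=H^q(\mathfrak Y,\overline\Omega{}^\bullet)$, and induces
$\nabla_{x\partial_x}$ on $\Lambda[1/x]=H^q_{\dR}(Y/\kappa((x)))$.

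Let $\lambda\in\overline\kappa\setminus\bQ$. Extend scalars to
$\kappa(\lambda)$, and replace $d$ by $d-\lambda\,dx/x$. Filter $\O\supset x\O$
by removing one component of the special fibre at a time. The residue on each
step is an integer minus a positive integer multiple of $\lambda$, so it is
invertible. By Lemma~\ref{lem:residue}, the twisted complex $\Omega^\bullet/x$
is acyclic. Hence $\nabla_{x\partial_x}-\lambda$ is bijective on
$H^q(\mathfrak Y,\overline\Omega{}^\bullet/x)\otimes\kappa(\lambda)$, which
contains $\Lambda/x\Lambda\otimes\kappa(\lambda)$.

The image of $\Lambda$ in $\Lambda[1/x]$ is thus a stable lattice with rational
exponents. The assertion is the classical normal form of such a differential
module over $\kappa((x))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic} in residue characteristic
zero]
Here $K_0=k((\pi))$. No substitution is needed, and $r$ may be any generic
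radius.

\emph{Step 1: coordinates.} Choose a regular formal model of $S$ with snc
reduced special fibre. The point $\sigma$ specialises to a $k$-point of it,
because $L$ has residue field $k$. After shrinking the model we have
$B=\cB[1/\pi]$, with $\cB$ a regular domain and $\sigma(\cB)\subset L^\circ$.
Let $\fm\subset\cB$ be the maximal ideal of this $k$-point. We may assume that
it is generated by regular parameters $x_1,\dots,x_n$ such that:
\begin{itemize}
\item $\pi$ is a unit times a product of positive powers of $x_1,\dots,x_m$, and
the ideals $(x_1),\dots,(x_m)$ are prime;
\item $\sigma(x_i)\neq0$ for all $i$ (for $i>m$, add $x_1$ to $x_i$ if
necessary);
\item the $dx_i$ form a basis of the continuous differentials of $\cB$ over $k$.
\end{itemize}
Let $\partial_i$ be the dual derivations. They give commuting operators
$\nabla_{\partial_i}$ on $E$. Put $D_i=x_i\nabla_{\partial_i}$ for
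$1\leq i\leq n$.

\emph{Step 2: a logarithmic lattice in $E$.} For $i\leq m$, the completion of
$\cB_{(x_i)}$ is $\kappa_i[[x_i]]$, where $\kappa_i$ is the kernel of
$\partial_i$. Lemma~\ref{lem:katz}, applied to the fibre of $\mathcal Y$ over
$\kappa_i((x_i))$, gives a space $V_i$ and a lattice
$\Lambda_i=\kappa_i[[x_i]]\otimes V_i$ in $\kappa_i((x_i))\otimes_BE$. For
$l\neq i$, the operator $\nabla_{\partial_l}$ commutes with $D_i$, so it
preserves $V_i$ and $\Lambda_i$. Put
\[
 \Lambda=\{v\in E:\ v\in\Lambda_i\text{ for all }i\leq m\}.
\]
Then $\Lambda[1/\pi]=E$. Embedding $E$ in a free module and using the normality
of $\cB$, we see that $\Lambda$ is finite over $\cB$. It is stable under all the
$D_i$.

On $\Lambda/x_i\Lambda$ the operator $D_i$ is killed by a polynomial with
rational roots. For $i\leq m$ this holds because $\Lambda/x_i\Lambda$ embeds in
$\Lambda_i/x_i\Lambda_i$. For $i>m$ it holds because $\nabla_{\partial_i}$
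preserves $\Lambda$. So the set $\Sigma$ of joint eigenvalues of the $D_i$ on
$\Lambda/\fm\Lambda$ is a finite subset of $\bQ^n$.

The joint eigenvalues on $\fm^a\Lambda/\fm^{a+1}\Lambda$ lie in
$\Sigma+\{\alpha\in\mathbb N^n:|\alpha|=a\}$, which misses $\Sigma$ for large
$a$. Hence the sums of the generalised eigenspaces for $\Sigma$ in the
finite-dimensional $k$-spaces $\Lambda/\fm^a\Lambda$ stabilise. Their limit is a
finite-dimensional $k$-subspace $W$ of the $\fm$-adic completion
$\widehat\Lambda$. It is stable under the $D_i$, with rational eigenvalues, and
it generates $\widehat\Lambda$ by Nakayama's lemma.

\emph{Step 3: pulling back.} The map $\sigma$ extends continuously to
$k[[x_1,\dots,x_n]]\to L^\circ$. By \eqref{eq:spread} we obtain a surjection
$L\otimes_kW\to\E_r$. Write $\sigma(x_i)=c_iz^{b_i}\exp(w_i)$, with
$c_i\in C^\times$, $b_i\in\ZZ$ and $|w_i|<1$. By \eqref{eq:chain} and
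continuity, $D$ lifts to the operator
\[
 z\partial_z\otimes1+\sum_i(b_i+z\partial_zw_i)\otimes D_i
\]
on $L\otimes_kW$. Since $k$ is trivially valued, $\exp(-\sum w_i\otimes D_i)$
converges. It transforms this operator into
$z\partial_z\otimes1+1\otimes\sum b_iD_i$. So $\E_r$ is generated by generalised
eigenvectors with rational eigenvalues, and it is split by
Lemma~\ref{lem:constant}(i).
\end{proof}

This completes the proof of Theorem~\ref{thm:disc}.

\section{A curve criterion for logarithmic extensions}\label{sec:log}

Return to an arbitrary $K$. We call a connection $\E$ on $U=X\setminus Z$
\emph{quasi-unipotent along $Z$} if $u^*\E$ is quasi-unipotent for every
complete extension $K'/K$ and every morphism $u\colon\Delta_{K'}\to X_{K'}$
which sends $\Delta^\times_{K'}$ into $U_{K'}$. This property is preserved by
pullback along any morphism of smooth varieties $X'\to X$.

\begin{thm}\label{thm:curve}
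Let $Z$ be an snc divisor, and let $\E$ be quasi-unipotent along $Z$. Then $\E$
has a unique logarithmic extension to $X$ with exponents in $\bQ\cap[0,1)$.
\end{thm}

Where several components of $Z$ meet, we must rule out that the radius of the
constant form in one variable tends to zero with the other variables. For this
we use the polynomials
\[
 \beta_n(T)=\frac1{(2n)!}\prod_{k=-n}^n(T-k).
\]

\begin{lem}\label{lem:hermite}
Let $D$ be a bounded operator on a Banach space, and let $d\geq1$. If
$\|\beta_n(D)^dv\|$ tends to zero exponentially, then $v$ lies in the closure of
$\sum_{k\in\ZZ}\ker(D-k)^d$.
\end{lem}

\begin{proof}
Expand $\beta_n^{-d}=\sum_{k=-n}^nc_{n,k}(T)(T-k)^{-d}$ in partial fractions,
with $\deg c_{n,k}<d$. Thus $c_{n,k}$ is the Taylor polynomial at $k$ of
\[
 \pm\binom{2n}{n+k}^d\prod_{l\neq k}\Bigl(1+\frac{T-k}{k-l}\Bigr)^{-d}.
\]
Its Gauss norm is bounded by a fixed polynomial in $n$. The polynomials
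$H_{n,k}=c_{n,k}\beta_n^d(T-k)^{-d}$ have sum $1$, and they are congruent to
$\delta_{kl}$ modulo $(T-l)^d$ for $-n\leq l\leq n$. Therefore
\[
 \frac{H_{n+1,k}-H_{n,k}}{\beta_n^d}
 =\frac{c_{n+1,k}(\beta_{n+1}/\beta_n)^d-c_{n,k}}{(T-k)^d}
\]
is a polynomial of degree $<2d$, again with polynomially bounded Gauss norm. It
follows that $H_{n,k}(D)v$ has a limit $v_k$ as $n\to\infty$, and that
$\max_{-n\leq k\leq n}\|v_k-H_{n,k}(D)v\|\to0$. Hence
$v=\lim_n\sum_{k=-n}^nv_k$. Finally,
$(D-k)^dv_k=\lim_nc_{n,k}(D)\beta_n(D)^dv=0$.
\end{proof}

\begin{prop}\label{prop:chart}
Let $S=\Sp B$ be a smooth affinoid. If a connection $\E$ on
$S\times(\Delta^\times)^m$ is quasi-unipotent along $V(z_1\cdots z_m)$, then it
has constant form on $S\times\{0<|z_i|\leq\epsilon\}$ for some $\epsilon>0$.
\end{prop}

\begin{proof}
First let $m=1$. Since $B$ is reduced, its supremum norm is a complete norm. It
is the maximum of the seminorms at the finitely many points $\eta$ of the Shilov
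boundary. For a compact interval $I$, the sections of $\E$ over $B_I$ thus form
a closed subspace of the sum of the sections over the rings
$\mathcal H(\eta)_I$. By hypothesis the latter are split for all
$I\subset(0,\epsilon]$, for some $\epsilon$. Now apply Lemmas~\ref{lem:split}
and~\ref{lem:constant}.

For general $m$, use the coordinates $x_i=-\log|z_i|$, and let
$\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $\bR^m$. Put
$S_l=S\times\{|z_i|=1\text{ for }i\neq l\}$. By the first case there are $a>0$
and finite projective $\O(S_l)$-modules $V_l$ such that $\E=\O\otimes V_l$ on
$S_l\times\{x_l\geq a\}$. Each $V_l$ is stable under all the
$D_i=\nabla_{z_i\partial_i}$. Choose integers $e$ and $d$, as in the definition
of a split operator, which work for all $l$.

Fix $i$ and a global section $v$ of $\E$. For $x\in\bR^m_{\geq0}$, put
\[
 h(x)=\limsup_{n\to\infty}\frac1n\log\bigl|\beta_n(eD_i)^dv\bigr|_x
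 \ \in[-\infty,\infty).
\]
Here $|\cdot|_x$ is any Banach module norm on the sections at radius $x$, and
the choice does not affect $h$. Over a compact box we may embed $\E$ as a
summand of a free module and use Gauss norms. Their logarithms are convex in
$x$, so $h$ is convex.

At $x=y\mathbf e_l$ with $y\geq a$, use the norm
\[
 \Bigl|\sum_k z_l^kv_k\Bigr|_x=\max_k\|v_k\|\exp(-ky),\qquad v_k\in V_l.
\]
The operator norm of $D_i$ is then bounded independently of $y$. So there is a
constant $c$, independent of $y$ and $v$, such that $\beta_n(eD_i)^d$ has
operator norm at most $\exp(c(n+1))$. Hence $h(y\mathbf e_l)\leq c$.

When $l=i$ we can do better. The Laurent series of $v$ converges at $x_i=a$ and
at $x_i=2y-a$. Its terms of degree $\pm k$, for $k\geq0$, thus have norm
$O(\exp(-k(y-a)))$ at $x_i=y$. The operator $\beta_n(eD_i)^d$ kills these terms
when $e(k+1)\leq n$. Therefore
\[
 h(y\mathbf e_i)\leq c-(y-a)/e.
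\]
Choose $b$, independent of $v$ and $i$, with $h(b\mathbf e_i)<0$.

Every point of $\bR^m_{\geq0}$ is a convex combination of $0$ and of points
$y\mathbf e_l$ with $y\geq a$. So $h$ is bounded above. A convex function on
$\bR^m_{\geq0}$ which is bounded above is nonincreasing in each variable. Hence
$h<0$ on $[b,\infty)^m$.

Let $M$ be the module of sections over a compact box in this region. Its norm is
the maximum of the norms at the vertices, so Lemma~\ref{lem:hermite} applies to
$v\in M$ and the operator $eD_i$. Global sections generate $M$, because
$S\times(\Delta^\times)^m$ is quasi-Stein. As submodules are closed, $M$ is
generated by generalised eigenvectors of $D_i$ with rational eigenvalues. This
holds for every $i$, and Lemma~\ref{lem:constant} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
On a chart $S\times\Delta^m$, Proposition~\ref{prop:chart} gives an extension
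over $S\times\{|z_i|\leq\epsilon\}$, and we may take $\epsilon\in|K^\times|$.
This set and the sets $\{|z_i|\geq\epsilon\}$ cover the chart. The latter are
charts with $m-1$ boundary components. By induction on $m$, extensions exist
over an admissible covering. They glue once we have proved uniqueness.

Given two extensions, their internal Hom has exponents in $\bQ\cap(-1,1)$. It
suffices to show that a horizontal section $v$ over $U$ of such a logarithmic
connection extends across $Z$. On a chart, embed the bundle as a summand of a
free module. We must show that no negative power of any $z_l$ occurs in $v$.
This can be tested at the classical points of $S_l$, so we may assume that
$X=\Delta$.

Write the connection as $z\partial_z+\sum_{k\geq0}N_kz^k$, and write
$v=\sum v_nz^n$. Then
\[
 (N_0-n)v_{-n}=-\sum_{k\geq1}N_kv_{-n-k}\qquad(n\geq1).
\]
Put $u_n=\max_{k\geq n}\|v_{-k}\|$. For a suitable constant $c$ we obtain
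$u_n\leq c\,|\det(N_0-n)|^{-1}u_{n+1}$. By \eqref{eq:type}, it follows that
$u_1\leq c_1^nu_{n+1}$ for some $c_1$. But $u_n$ decays faster than any
exponential, because $v$ converges on $\Delta^\times$. Hence $u_1=0$.
\end{proof}

\section{Rational \texorpdfstring{$b$}{b}-functions along arbitrary
hypersurfaces}\label{sec:b}

In this section and the next, $X=\Sp A$ is a smooth connected affinoid of
dimension $n$ with \'etale coordinates, and $\D=\D(X)$. For $0\neq g\in A$, put
$X_g=X\setminus V(g)$, with inclusion $j_g$. A \emph{meromorphic connection with
pole $g$} is a $\D[1/g]$-module which is finite projective over $A[1/g]$.

We recall the following facts from \cite[\S\S1--3]{MNM}. The ring $\D$ is
Noetherian of global dimension $n$. A finitely generated module $M$ is holonomic
if $\Ext^i_\D(M,\D)=0$ for $i\neq n$. Holonomic modules have finite length and
form a Serre subcategory, on which
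$\bD M=\Ext^n_\D(M,\D)\otimes\omega_A^{-1}$ is an exact anti-involution.
Meromorphic connections are holonomic.

We call a meromorphic connection with pole $g$ \emph{standard} if it has the
form
\[
 N=\Gamma(X',\cL)[1/g].
\]
Here $\rho\colon X'\to X$ is a projective morphism from a smooth connected
variety which is an isomorphism over $X_g$, and $\cL$ is a logarithmic
connection with rational exponents along an snc divisor
$Z'\subset\rho^{-1}V(g)$. After a further resolution we may always assume that
$Z'=\rho^{-1}V(g)$. Indeed, the residues of the pullback of $\cL$ are integral
combinations of the commuting residues of $\cL$.

\begin{thm}\label{thm:b}
Let $N$ be standard with pole $g$. For every $v\in N$ there is a nonzero
polynomial $b_v(s)$, all of whose roots are rational, such that
\[
 b_v(s)\,vg^s\in\D[s]\,vg^{s+1}.
\]
\end{thm}

\begin{proof}
Assume that $Z'=\rho^{-1}V(g)$. For a twist $\cL'$ of $\cL$ by a divisor
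supported on $Z'$, consider the right $\D[s]$-module
\[
 P(\cL')=H^n\bigl(X',\ \Omega^\bullet_{X'}(\log Z')\otimes\cL'[s]g^s
 \otimes\rho^*\D\bigr).
\]
Here $\rho^*\D=\O_{X'}\otimes_A\D$ carries the pullback connection, which has no
poles and commutes with right multiplication. The Hodge--de Rham spectral
sequence has terms
\[
 H^b\bigl(X',\Omega^a_{X'}(\log Z')\otimes\cL'\bigr)\otimes_A\D[s].
\]
By Kiehl's finiteness theorem, $P(\cL')$ is therefore finitely generated.

In the colimit over $\cL'=g^{-k}\cL$ the terms with $b>0$ vanish, and those with
$b=0$ form the de Rham complex of $N[s]g^s\otimes_A\D$. Its top cohomology is
$\omega_A\otimes N[s]g^s$. Passing to left modules, we obtain
\[
 \varinjlim_kP(g^{-k}\cL)=N[s]g^s.
\]
Let $\Lambda\subset N[s]g^s$ be the image of $P(\cL)$, and let $\tau$ be the
$\D$-linear automorphism of $N[s]g^s$ given by $s\mapsto s+1$. The image of
$P(g^k\cL)$ is $\tau^k\Lambda$. Thus $\tau\Lambda\subset\Lambda$, and
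$\bigcup_k\tau^{-k}\Lambda=N[s]g^s$.

Filter $\cL\supset g\cL$ by steps $\cL'\supset\cL'(-Z_1)$, where $Z_1$ is a
component of $Z'$. Let $a>0$ be the order of $g$ along $Z_1$, and let $\mu$ be a
polynomial with rational roots which kills $\Res_{Z_1}\cL'$. The residue of
$\cL'[s]g^s\otimes\rho^*\D$ is $\Res_{Z_1}\cL'+as$. By Lemma~\ref{lem:residue},
$\mu(-as)$ kills the cohomology sheaves of the quotient of the two de Rham
complexes. A power of it then kills the hypercohomology, and hence the cokernel
of $P(\cL'(-Z_1))\to P(\cL')$. Taking the product over all steps, we find
$b(s)\neq0$ with rational roots such that
\[
 b(s)\Lambda\subset\tau\Lambda.
\]

Now put $W=\D[s]vg^s$ and $W'=\Lambda\cap\bigcup_k\tau^{-k}W$. Then
$b(s)W'\subset\tau W'$, and so $b(s+l)\tau^lW'\subset\tau^{l+1}W'$ for all
$l\in\ZZ$. Both $W$ and $W'$ are finitely generated. For large $k$ we therefore
have $W\subset\tau^{-k}W'$ and $\tau^kW'\subset W$. The polynomial
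$b_v(s)=\prod_{l=-k}^kb(s+l)$ then carries $W$ into
$\tau W=\D[s]vg^{s+1}$.
\end{proof}

\section{A stable class of holonomic modules}\label{sec:stable}

For a finitely generated $\D$-module $M$, write $\w M$ for the coadmissible
module $\Dcap(X)\otimes_\D M$, and also for its localisation to a sheaf. We use
two results from \cite{BB}, where $K$ is as general as it is here. First,
$\Dcap(X)$ is flat over $\D$ \cite[\S2.5]{BB}. Second, let $N$ be a meromorphic
connection with pole $g$, and suppose that it has generators over $A[1/g]$ whose
$b$-functions have only roots of positive type. Then the natural map
\begin{equation}\label{eq:BB}
 \w N\longrightarrow j_{g*}(N|_{X_g})
\end{equation}
is an isomorphism, where $N|_{X_g}$ is the associated analytic connection
\cite[Theorem~1.2]{BB}. By Theorem~\ref{thm:b} and \eqref{eq:type}, this applies
to every standard $N$. The normalisation in \cite{BB} differs from ours by
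$s\mapsto-s-1$, which does not affect rationality.

Let $\cS_X$ be the Serre category of those holonomic $\D$-modules all of whose
composition factors occur in standard modules. To handle duality we use the
principle, familiar from \cite{Bei}, that the two extensions $j_!$ and $j_*$
across a hypersurface have the same composition factors. Write
$N^\vee=\operatorname{Hom}_{A[1/g]}(N,A[1/g])$.

\begin{lem}\label{lem:dual}
If $N$ is standard, then so is $N^\vee$, and $\bD N$ has the same composition
factors as $N^\vee$.
\end{lem}

\begin{proof}
For the first assertion, replace $\cL$ by its dual. For the second, put
\[
 \mathfrak o=K[s]_{(s)},\qquad
 P=(N\otimes\mathfrak o)g^s,\qquad P'=(N^\vee\otimes\mathfrak o)g^{-s}.
\]
These are modules over the Noetherian ring
$\D_{\mathfrak o}=\D\otimes_K\mathfrak o$.

Choose generators $v_i$ of $N$ over $A[1/g]$. By Theorem~\ref{thm:b}, the
element $b_{v_i}(s+k)g^kv_ig^s$ lies in $\D_{\mathfrak o}\,g^{k+1}v_ig^s$.
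Moreover, $b_{v_i}(s+k)$ is a unit of $\mathfrak o$ for all but finitely many
$k\in\ZZ$. So $P$ is finitely generated, and every submodule $Q$ with
$Q[1/g]=P$ contains $s^cP$ for some $c$. The same statements hold for $P'$.

Put $P^*=\Ext^n_{\D_{\mathfrak o}}(P,\D_{\mathfrak o})\otimes\omega_A^{-1}$.
Since $P$ has no $s$-torsion and $P/sP=N$, the long exact sequence for
multiplication by $s$ gives an injection $P^*/sP^*\hookrightarrow\bD N$. The
Spencer resolution over $A[1/g]\otimes\mathfrak o$ gives $P^*[1/g]=P'$. Let $Q$
be the image of $P^*$ in $P'$. Then $T=P'/Q$ is killed by a power of $s$, and it
has finite length over $\D$. The modules $T[s]$ and $T/sT$ have the same
composition factors, counted with multiplicity. By the exact sequence
\[
 0\to T[s]\to Q/sQ\to N^\vee\to T/sT\to0,
\]
so do $Q/sQ$ and $N^\vee$.

Now $Q/sQ$ is a subquotient of $\bD N$. So every simple module occurs in $\bD N$
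at least as often as in $N^\vee$. In particular, the length of $N^\vee$ is at
most that of $\bD N$, which is the length of $N$. Exchanging $N$ and $N^\vee$
shows that these lengths are equal, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:stable}
Let $M\in\cS_X$ and $0\neq h\in A$, and let $u\colon X_1=\Sp A_1\to X$ be a
smooth morphism from a connected affinoid with \'etale coordinates.
\begin{itemize}
\item[(i)] The modules $\bD M$ and $M[1/h]$ lie in $\cS_X$, and
$u^*M=A_1\otimes_AM$ lies in $\cS_{X_1}$.
\item[(ii)] The natural map $\w{M[1/h]}\to Rj_{h*}(\w M|_{X_h})$ is an
isomorphism.
\item[(iii)] The module $\w M$ is weakly holonomic.
\end{itemize}
\end{prop}

\begin{proof}
(i) All three functors are exact, so we may assume that $M$ is standard, with
pole $g$. Duality is Lemma~\ref{lem:dual}. The module $M[1/h]$ is standard with
pole $gh$, and $u^*M$ is the standard module defined on $X'\times_XX_1$.

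(ii) By (i), applied to affinoid subdomains, it suffices to compare cohomology
over $X$. Choose $\pi\in K$ with $0<|\pi|<1$. The affinoids
$U_k=\{|h|\geq|\pi|^k\}$ exhaust $X_h$, and $M[1/h]$ has dense image in each of
the Fr\'echet spaces $\w M(U_k)=\Dcap(U_k)\otimes_\D M$. Coadmissible modules
are acyclic on affinoids, so the Mittag-Leffler theorem shows that $\w M$ has no
higher cohomology on $X_h$. Thus
\[
 \theta_M\colon\Dcap(X)\otimes_\D M[1/h]\longrightarrow\Gamma(X_h,\w M)
\]
is a morphism between exact functors of $M$. It is continuous and has dense
image.

Let $N$ be standard with pole $g$. By \eqref{eq:BB}, applied to $N$ and to
$N[1/h]$, both the source and the target of $\theta_N$ are the sections of the
analytic connection over $X_{gh}$. So $\theta_N$ is bijective, and it is a
homeomorphism by the open mapping theorem.

If $M\subset N$, then $\theta_M$ is injective. Its source is a coadmissible,
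hence closed, submodule of the source of $\theta_N$. So the image of $\theta_M$
is closed as well as dense, and $\theta_M$ is bijective. Exactness now gives the
result for subquotients of $N$, and then for iterated extensions of such
subquotients.

(iii) For an affinoid subdomain $W$, flatness gives
\[
 \Ext^i_{\Dcap(W)}(\w M(W),\Dcap(W))=\Ext^i_\D(M,\D)\otimes_\D\Dcap(W),
\]
which vanishes for $i\neq n$. Compare \cite[Proposition~7.2]{ABW}.
\end{proof}

\begin{prop}\label{prop:hol}
Suppose that $K$ has mixed characteristic. On a smooth rigid $K$-variety, let
$\cT$ be the class of complexes of $\Dcap$-modules which lie, locally, in the
triangulated category generated by the modules $\w M$ with $M\in\cS$. Then every
object of $\cT$ is holonomic.
\end{prop}

\begin{proof}
The objects of $\cT$ are $\C$-complexes, since this condition is local and
defines a triangulated subcategory \cite[\S8]{6Op}. It is thus enough to show
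that $\cT$ is stable under the three operations in the definition of
holonomicity. These operations are triangulated and commute with restriction, so
we need only consider a generator $\w M$.

A finite projective resolution of $M$ induces one of $\w M$. Dualising it gives
$\bD\w M\cong\w{\bD M}$. For a smooth morphism $u\colon X_1\to X$, the transfer
module $\Dcap_{X_1\to X}$ is the quotient of $\Dcap_{X_1}$ by the left ideal
generated by the relative vector fields. It is therefore equal to $\w{u^*\D}$,
and the same resolution shows that $u^!\w M$ is a shift of $\w{u^*M}$.

Finally, the local cohomology of $\w M$ along $V(h)$ is the fibre of
$\w M\to\w{M[1/h]}$, by Proposition~\ref{prop:stable}(ii) and the localisation
triangle \cite[\S3.1]{Hol}. The Mittag-Leffler argument in the proof of that
proposition also applies in the bornological category of \cite[\S5]{6Op}.
Indeed, truncating power series in $h^{-1}$ and in the derivations approximates
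a bounded subset of $\w M(U_{k+1})$ uniformly in $\w M(U_k)$. Now
Proposition~\ref{prop:stable}(i) shows that all three results lie in $\cT$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We return to the notation of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
The pullback of $\E^q$ to a punctured disc over any complete extension of $K$ is
the Gauss--Manin connection of the pulled-back family. By
Theorem~\ref{thm:disc}, $\E^q$ is therefore quasi-unipotent along $Z$, and
Theorem~\ref{thm:curve} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X=\Sp A$ is a connected affinoid with \'etale coordinates,
and that $Z=V(g_1,\dots,g_r)$ with all $g_l\neq0$. Choose a projective
resolution $\rho\colon X'\to X$ which is an isomorphism over $U$ and for which
$\rho^{-1}Z$ is an snc divisor. By Theorem~\ref{thm:reg}, $\E^q$ has a
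logarithmic extension $\cL$ to $X'$ with rational exponents. Put
$F=\Gamma(X',\cL)$.

For a nonempty subset $I\subset\{1,\dots,r\}$, let $g_I=\prod_{l\in I}g_l$. The
meromorphic connection $F[1/g_I]$ is standard, and it restricts to $\E^q$ on
$X_{g_I}$. Consider the \v Cech complex
\[
 M^\bullet\colon\quad
 \bigoplus_{\#I=1}F[1/g_I]\longrightarrow\bigoplus_{\#I=2}F[1/g_I]
 \longrightarrow\cdots,
\]
with first term in degree zero. It is a complex in $\cS_X$.

The sets $X_{g_l}$ form an admissible covering of $U$, and each $X_{g_I}$ meets
every affinoid subdomain of $X$ in a quasi-Stein space. By Kiehl's Theorem~B,
$Rj_*\E^q$ is represented by the \v Cech complex of the sheaves
$j_{g_I*}(\E^q|_{X_{g_I}})$. By \eqref{eq:BB}, this complex is
$\w{M^\bullet}$. Flatness now gives
\begin{equation}\label{eq:final}
 R^ij_*\E^q\cong\w{H^i(M^\bullet)},\qquad H^i(M^\bullet)\in\cS_X.
\end{equation}
This module is coadmissible, and it is weakly holonomic by
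Proposition~\ref{prop:stable}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
By \eqref{eq:final}, every $R^ij_*\E^q$ lies in the class $\cT$ of
Proposition~\ref{prop:hol}. So does $j_+\E^q=Rj_*\E^q$, which is locally
represented by $\w{M^\bullet}$. Locally on $X$, truncation expresses $f_+\O_Y$
as a finite iterated extension of shifts of the connections $\E^q$, as in
\cite[\S5]{BW}. Hence $j_+f_+\O_Y$ lies in $\cT$ as well, and
Proposition~\ref{prop:hol} completes the proof.
\end{proof}

\end{document}
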